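\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{quoted}{Convolution theorem}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\co}{\overline{\rm co}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Convergence of the linked cluster expansion of the Legendre effective action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee and Niedermaier gave graph rules for the long range hopping expansion of the Legendre effective action $\Gamma_\kappa[\phi]$ as a formal series. We prove that the series converges, uniformly in the volume. For even single site measures and $\phi=0$ the hopping matrix need not be summable: only its spectral norm enters, and the optimal radius is given by a single site integral. For Ising spins and real hopping there is convergence for $|\kappa|(\lambda_{\max}-\lambda_{\min})<1$, and the constant is sharp. For summable hopping the series converges uniformly in all real mean fields.
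\end{abstract}

\maketitle

\section{Introduction}

The Legendre effective action of a lattice field theory with hopping matrix $\ell$ obeys the flow equation
\begin{equation}\label{flow}
\partial_\kappa\Gamma_\kappa=\tfrac12\Tr\big\{\ell\,[\Gamma^{(2)}_\kappa+\kappa\ell]^{-1}\big\},
\qquad \Gamma_\kappa=\sum_{l\ge0}\kappa^l\,\Gamma_l .
\end{equation}
For a scale dependent $\ell$ it also solves the functional renormalization group equation with ultralocal initial data. The main theorem of Ref.~\onlinecite{BN} expresses each $\Gamma_l$, for $\ell_{xx}=0$, as a sum over one-line irreducible graphs with $l$ edges, whose vertex weights are computed from labeled trees. This is an identity of formal series, and convergence is left open there. Here we prove convergence, and at the symmetric point we determine the optimal radius.

Let $\Lambda$ be a finite set of $N$ sites. Let $\nu$ be a probability measure on $\mathbb R$, not a point mass, with $\int e^{a\chi^2}d\nu<\infty$ for some $a>0$. Examples are $d\nu\propto e^{-s(\chi)}d\chi$ with quartic $s$, and the Ising measure. Put $\omega(h)=\log\int e^{h\chi}d\nu$ and $\omega_n=\partial_h^n\omega$. We allow $\ell$ to be any complex symmetric matrix on $\Lambda$, with or without a diagonal. Set
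\begin{align}
Z(A,H)&=\int\prod_x d\nu(\chi_x)\,e^{\frac12\chi\cdot A\chi+H\cdot\chi},
& W_\kappa[H]&=\log Z(-\kappa\ell,H),\nonumber\\
\Gamma_\kappa[\phi]&=\phi\cdot H-W_\kappa[H]-\tfrac\kappa2\,\phi\cdot\ell\phi,
& W^{(1)}_\kappa[H]&=\phi .\label{def}
\end{align}
The dot product is bilinear. Real mean fields $\phi_x$ are taken in the range of $\omega_1$, and $H$ is continued from the real solution at $\kappa=0$. We write $\|\cdot\|_p$ for the $p$-norm on $\mathbb C^\Lambda$ and for the induced operator norm. Thus $\|\ell\|_2$ is the spectral norm and $\|\ell\|_\infty=\max_x\sum_y|\ell_{xy}|$.

The classical convergence proofs for $W_\kappa$ and its derivatives \cite{BK,Pordt,PR} use the absolute values $|\ell_{xy}|$ and need a bound on $\|\ell\|_\infty$. Absolute bounds also underlie the inversion theory for density functionals \cite{JKT}. This excludes a sharp momentum cutoff, because a summable kernel has a continuous symbol. It also excludes couplings $\pm N^{-1/2}$ of spin glass type. More recent results on zeros and on approximation of $Z$ assume bounded row sums or sparsity \cite{BB,Bar26}, random couplings \cite{BHLLR}, or entries of size $O(1/N)$ \cite{Yi}. For real Ising couplings with spectrum in an interval of length less than one, logarithmic Sobolev and Poincar\'e inequalities are known \cite{BaBo,EKZ}. If the row sums are bounded as well, the free energy is a local function of the couplings \cite{MR}. Those results allow external fields, but they rest on positivity and do not reach complex $\kappa$.

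For even $\nu$ put
\begin{equation}\label{FG}
F(a)=\int e^{a\chi^2/2}d\nu(\chi),\qquad G(a)=2F'(a)/F(a).
\end{equation}
Let $r=r(\nu)$ be the largest number such that, for all complex $|a|<r$, the integral converges absolutely and
\begin{equation}\label{rdef}
F(a)\ne0,\qquad \re\big(aG(a)\big)>-\tfrac12 .
\end{equation}
Clearly $r>0$. The Schwarz lemma for $aG/(1+aG)$ gives $\omega_2(0)\,r\le1$, with equality for Gaussian $\nu$. For Ising spins $G\equiv1$ and $r=\frac12$.

\begin{theorem}\label{T1}
Let $\nu$ be even.
\begin{itemize}
\item[(a)] $Z(A,0)\ne0$ for every complex symmetric $A$ with $\|A\|_2<r$, and
\begin{equation}\label{main}
|\Gamma_l[0]|\le\frac{N}{2l}\Big(\frac{\|\ell\|_2}{r}\Big)^l,\qquad l\ge1 .
\end{equation}
The series for $\Gamma_\kappa[0]$ and for all cumulants $W^{(n)}_\kappa[0]$ converge for $|\kappa|\,\|\ell\|_2<r$.
\item[(b)] The radius is optimal for every $\nu$: if $|\Gamma_l[0]|\le CN(\|\ell\|_2/\rho)^l$ for all $\Lambda$, all complex symmetric $\ell$ and all $l\ge1$, then $\rho\le r$.
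\item[(c)] For $0<\theta<1$ there are $\epsilon,C>0$, depending only on $\nu$ and $\theta$, such that $\Gamma_\kappa[\phi]$ is jointly holomorphic for $|\kappa|\,\|\ell\|_2<\theta\,\omega_2(0)r^2$ and $\|\phi\|_2<\epsilon$, with $|\Gamma_\kappa[\phi]-\Gamma_\kappa[0]|\le C$. In particular the series for all vertex functions $\Gamma^{(n)}_\kappa[0]$ converge in this disk.
\end{itemize}
\end{theorem}

For general mean fields let $\nu_h$ be the law of $\xi=\chi-\omega_1(h)$ under $e^{h\chi-\omega(h)}d\nu$. We assume that for some $K$
\begin{equation}\label{H}
\int\xi^2e^{\xi^2/K^2}d\nu_h\le2\,\omega_2(h)\qquad\text{for all }h\in\mathbb R .
\end{equation}
This holds for bounded spins and for all nonconstant polynomial actions $s$ bounded from below; see Appendix A.

\begin{theorem}\label{T2}
Assume (\ref{H}). There is $C=C(\nu)$ such that for all $\Lambda$, $\ell$, real $\phi$ and $l\ge1$:
\begin{itemize}
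\item[(a)] $|\Gamma_l[\phi]|\le3N\,(C\|\ell\|_\infty)^l$.
\item[(b)] If $\nu$ is even and $2\le p<\infty$, then $|\Gamma_l[\phi]|\le3N\big(C\|\ell\|_p(1+\|\phi\|_p)\big)^l$.
\end{itemize}
For real $\ell$, and real $\kappa$ in the resulting disks, the series sums to the Legendre transform (\ref{def}).
\end{theorem}

Part (a) establishes the convergence expected in Ref.~\onlinecite{BN}. Its radius does not depend on $\phi$, although the vertex weights contain inverse powers of $\omega_2$ and $\omega_2$ may tend to zero at large fields.

Section II writes the model as a complex superposition of Gaussian ones and proves a convexity principle for such superpositions. Theorem \ref{T1} is proved in Sections III.A--C and applied to Ising spins and to the infinite lattice in Section III.D. Theorem \ref{T2} is proved in Section IV. Section V states what remains open, and Appendix A contains the single site estimates.

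\section{From single site measures to Gaussian weights}

Averaging a Gaussian determinant over local complex parameters is an old device. It appears in the random walk representation \cite{BFS}, and in the loop vertex expansion \cite{MaRi}, which exploits operator norm bounds at weak quartic coupling. We carry out the average one site at a time, in the spirit of the inductive proofs of zero-freeness in Ref.~\onlinecite{Bar16}.

\subsection{Basics}

Let $\xi_x$ be independent Gaussian variables with means $\mu_x$ and variances $\sigma_x$, and regard $\sigma$ as a diagonal matrix. For small symmetric $A$ the expectation of $e^{\xi\cdot A\xi/2}$ is $e^f$, where
\begin{equation}\label{f}
f=-\tfrac12\Tr\log(1-\sigma A)+\tfrac12\,\mu\cdot B\mu,\qquad B=A(1-\sigma A)^{-1}.
\end{equation}
We use (\ref{f}) for complex $\sigma,\mu$ whenever $\|\sigma A\|_p<1$ for some $p$. The derivatives are
\begin{equation}\label{df}
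\partial_{\sigma_x}f=\tfrac12B_{xx}+\tfrac12(B\mu)_x^2,\qquad \partial_{\mu_x}f=(B\mu)_x .
\end{equation}
At $\mu=0$ a source $H$ multiplies $e^f$ by $e^{H\cdot QH/2}$, where $Q=(1-\sigma A)^{-1}\sigma$.

The moments of $\xi_x$ are polynomials in $\sigma_x,\mu_x$. Suppose that a linear functional $\cE_x$ maps them to the moments of a given measure. Every Taylor coefficient in $(A,H)$ of a partition function is a linear combination of products of moments, one for each site. Hence $\cE=\prod_x\cE_x$ maps the Taylor series of the Gaussian partition function to that of the given measures. We refer to this as \emph{moment matching}.

\subsection{A convexity principle}

Let $\Omega=\prod_x\Omega_x$ be a product of open polydisks. Let $\cE_x$ be a linear functional on the holomorphic functions on $\Omega_x$, continuous under locally uniform convergence. Such a functional is given by a compactly supported complex measure, so the $\cE_x$ commute with each other and with derivatives in the other variables.

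For each $z\in\Omega_x$ fix a closed convex set of covectors. Call a holomorphic $g$ on $\Omega_x$ \emph{admissible} if $dg(z)$ lies in this set for every $z$. We write $\co$ for the closed convex hull.

\begin{lemma}\label{hull}
Suppose that for all $x$, all admissible $g$ and all holomorphic $u$ on $\Omega_x$,
\begin{equation}\label{one}
\cE_x[e^g]\ne0,\qquad \cE_x[e^gu]/\cE_x[e^g]\in\co u(\Omega_x).
\end{equation}
Let $f$ be holomorphic on $\Omega$, and admissible in the variables of each site for all values of the others. Then $\cE[e^f]\neq0$, and for every holomorphic $u:\Omega\to\mathbb C^m$
\begin{equation}\label{avg}
\langle u\rangle:=\cE[e^fu]/\cE[e^f]\in\co u(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Composing with linear forms extends (\ref{one}) to vector valued $u$. Pick a site $y$. The function $\cE_y[e^f]$ has no zeros on the polydisk $\prod_{x\ne y}\Omega_x$, so it equals $e^{\tilde f}$ with $\tilde f$ holomorphic. For $x\ne y$ the differential in the variables of $x$ is
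\[
d_x\tilde f=\cE_y[e^fd_xf]/\cE_y[e^f].
\]
By (\ref{one}) it lies in the same convex set as $d_xf$. Thus $\tilde f$ satisfies the hypothesis on $\Lambda\setminus\{y\}$. Likewise $\tilde u=\cE_y[e^fu]/\cE_y[e^f]$ takes its values in $\co u(\Omega)$. Since $\cE_y[e^fu]=e^{\tilde f}\tilde u$, induction on $N$ completes the proof.
\end{proof}

No constant is lost in the induction step. This is why the bounds below are independent of $N$.

\section{The radius of convergence at the symmetric point}

In this section $\nu$ is even, $\mu=0$, and $\|\cdot\|=\|\cdot\|_2$. Evenness gives $\Gamma_\kappa[0]=-W_\kappa[0]$.

\subsection{Proof of the coefficient bound}

For $\alpha<1$ let $S^*_\alpha$ be the class of holomorphic functions $g(z)=z+O(z^2)$ on the unit disk $\mathbb D$ which vanish only at $0$ and obey $\re(zg'/g)>\alpha$. Let $*$ denote the coefficientwise product of power series. We use the following theorem of Ruscheweyh on prestarlike functions; see Ref.~\onlinecite{Rus}, Theorems 2.1 and 2.4.

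\begin{quoted}
Let $\psi(z)=z+O(z^2)$ be holomorphic on $\mathbb D$, with $\psi*z(1-z)^{2\alpha-2}\in S^*_\alpha$. Let $g\in S^*_\alpha$. Then $\psi*g\in S^*_\alpha$, and for every holomorphic $u$ on $\mathbb D$ the values of $(\psi*(gu))/(\psi*g)$ lie in $\co u(\mathbb D)$.
\end{quoted}

The square root in the Gaussian determinant selects $\alpha=\frac34$. Put
\[
\beta_k=\frac{1}{(2k-1)!!}\int\chi^{2k}d\nu,\qquad \cE_x[\sigma_x^k]=\beta_k,\qquad \psi(z)=z\sum_{k\ge0}\beta_k(rz)^k .
\]
The coefficients of $(1-z)^{-1/2}$ are $(2k-1)!!/(2^kk!)$, which decay like $k^{-1/2}$. Hence $\psi$ is holomorphic on $\mathbb D$ and
\[
\psi*z(1-z)^{-1/2}=zF(rz).
\]
Condition (\ref{rdef}) says precisely that the right hand side lies in $S^*_{3/4}$.

Fix $\rho<r$ and take $\Omega_x=\{|\sigma_x|<1/\rho\}$. Since $\limsup\beta_k^{1/k}\le1/r$, the functional $\cE_x$ is continuous on the holomorphic functions on $\Omega_x$. Call $g$ admissible if $\re\sigma g'(\sigma)\ge-\frac14$.

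\begin{lemma}\label{evensite}
With these choices (\ref{one}) holds.
\end{lemma}

\begin{proof}
The harmonic function $\re\sigma g'(\sigma)$ vanishes at $0$, so it is strictly larger than $-\frac14$. Hence $\tilde g(z)=ze^{g(z/\rho)-g(0)}$ belongs to $S^*_{3/4}$. With $\tilde u(z)=u(z/\rho)$, comparison of coefficients gives
\[
\big(\psi*(\tilde g\tilde u)\big)(\rho/r)=(\rho/r)\,e^{-g(0)}\,\cE_x[e^gu].
\]
Both assertions now follow from the convolution theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a)]
For $\|A\|<\rho$ and $H\in\mathbb C^\Lambda$ we have
\begin{equation}\label{mix}
Z(A,H)=\cE\big[e^fe^{H\cdot QH/2}\big].
\end{equation}
Indeed, both sides are holomorphic there, and their Taylor series agree by moment matching. If $\|X\|<1$, the Hermitian part of $(1-X)^{-1}$ exceeds $\frac12$. Since $\|\sigma A\|<1$ on $\Omega$, (\ref{df}) gives
\begin{equation}\label{quarter}
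\re\sigma_x\partial_{\sigma_x}f=\tfrac12\re\big([(1-\sigma A)^{-1}]_{xx}-1\big)>-\tfrac14 .
\end{equation}
Lemmas \ref{hull} and \ref{evensite} therefore apply, and $Z(A,0)\ne0$.

On $\Omega$ we have $\|Q\|\le(\rho-\|A\|)^{-1}$. The Hessian of $\log Z(A,H)$ at $H=0$ is $W^{(2)}=\langle Q\rangle$. Using (\ref{avg}) and letting $\rho\to r$ we obtain
\begin{equation}\label{gauss}
\Big|\frac{Z(A,H)}{Z(A,0)}\Big|\le\exp\frac{\|H\|^2}{2(r-\|A\|)},\qquad
\|W^{(2)}\|\le\frac1{r-\|A\|}.
\end{equation}
By the Schwarz lemma the ratio stays within $\frac12$ of $1$ on a ball in $H$ whose radius depends only on $r-\|A\|$. Its logarithm is holomorphic and bounded by $1$ there. So all cumulants are holomorphic for $\|A\|<r$, and they are bounded as multilinear forms independently of $\Lambda$.

For $\|A\|<\rho$ and $t\in\mathbb D$ let $w(t)=N^{-1}t\,\partial_t\log Z(tA,0)=\sum_{l\ge1}w_lt^l$. The function $f$ formed with $tA$ depends only on $t\sigma$, so $Nw=\langle\sum_x\sigma_x\partial_{\sigma_x}f\rangle$. By (\ref{quarter}) and (\ref{avg}), $1+4w$ has nonnegative real part. Carath\'eodory's inequality gives $|w_l|\le\frac12$. The $l$-th coefficient of $\log Z(tA,0)$ is $Nw_l/l$. Take $A$ proportional to $\ell$ and let $\|A\|\to r$ to get (\ref{main}).
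\end{proof}

\subsection{Optimality}

The obstruction is the instability of a single collective mode. Its contribution is $O(1)$ in a free energy of order $N$. We isolate it by polynomial interpolation in $1/N$, a method taken from Ref.~\onlinecite{CGTH}.

\begin{lemma}\label{markov}
Let $q$ be a polynomial of degree at most $l$, where $l\ge1$, with $|q(1/N)|\le M$ for all integers $N\ge1$. Then $|q(0)|\le M$ and $|q'(0)|\le16\,l^4M$.
\end{lemma}

\begin{proof}
The first bound follows by continuity. Let $\delta=1/(4l^2)$ and $S=\max_{[0,\delta]}|q|$. Markov's inequality gives $|q'|\le2l^2S/\delta$ on $[0,\delta]$. Every point of this interval is within $\delta^2$ of some $1/N\le\delta$. Hence $S\le M+S/2$, and the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(b)]
Let $P$ be the projection with all entries $1/N$. For complex $|a|,|b|\le1$ put $\ell=-a(1-P)-bP$, so that $\|\ell\|\le1$.

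Absorb $e^{\kappa a\chi^2/2}$ into the single site measure. This contributes $N\log F(\kappa a)$ to $W_\kappa[0]$ and leaves an even measure with second moment $G(\kappa a)$. The remainder of $W_\kappa[0]$ is a formal sum over connected graphs $(V,E)$, loops allowed, with cumulants as vertex weights \cite{Wortis}. Each graph carries the factor $(\kappa(b-a))^{|E|}N^{|V|-|E|}$. Odd cumulants vanish, so all degrees are at least two. Therefore $|E|\ge|V|$, with equality only for cycles. The cycle of length $n$ has symmetry factor $2n$.

It follows that $-\Gamma_l[0]=Nq_l(1/N)$ for a polynomial $q_l$ of degree at most $l$, and
\begin{equation}\label{cw}
\sum_l q_l(0)\kappa^l=\log F(\kappa a),\qquad
\sum_l q_l'(0)\kappa^l=-\tfrac12\log\big(1-\kappa(b-a)G(\kappa a)\big).
\end{equation}
By the hypothesis and Lemma \ref{markov}, both series converge for $|\kappa|<\rho$.

The first series shows that the Taylor series of $F$ converges and has no zeros in the disk of radius $\rho$. By monotone convergence the integral (\ref{FG}) is finite there. The second shows that $1+aG(a)\ne b\,G(a)$ for all $|a|,|b|<\rho$. Hence $|1+aG(a)|>|aG(a)|$ for $|a|<\rho$, which is (\ref{rdef}). Thus $\rho\le r$.
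\end{proof}

\subsection{Vertex functions}

\begin{proof}[Proof of Theorem \ref{T1}(c)]
We need to invert $W^{(2)}$. Let $\|A\|<\rho<r$ and $y\in\mathbb C^\Lambda$. The vector $z=Qy$ obeys $z=\sigma(y+Az)$, so on $\Omega$
\[
\rho^2\|z\|^2-\|y+Az\|^2\le0 .
\]
The left hand side is convex in $z$ because $\|A\|<\rho$. By (\ref{avg}) the inequality also holds for $z=W^{(2)}y$. In particular $(1+AW^{(2)})y=0$ forces $W^{(2)}y=0$, and then $y=0$. Letting $\rho\to r$ we find
\begin{equation}\label{Pi}
\Pi(A):=W^{(2)}(1+AW^{(2)})^{-1},\qquad\|\Pi(A)\|\le1/r\quad\text{for }\|A\|<r .
\end{equation}

Fix $A_0$ of norm $r$ and $\rho<r$. For $t\in\mathbb D$ the matrix $\Theta(t)=\rho\,\Pi(tA_0)$ is a strict contraction, and $\Theta(0)$ is the scalar $\vartheta=\rho\,\omega_2(0)$. Then $T=(\Theta-\vartheta)(1-\vartheta\Theta)^{-1}$ is a contraction which vanishes at $t=0$, so $\|T\|\le|t|$. Solving for $\Theta$ gives $\Theta=(\vartheta+T)(1+\vartheta T)^{-1}$. Hence $\|\Theta^{-1}\|\le2/(\vartheta-|t|)$ for $|t|<\vartheta$. In the limit $\rho\to r$,
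\[
\|\Pi(A)^{-1}\|\le\frac{2r^2}{\omega_2(0)r^2-\|A\|}\qquad\text{for }\|A\|<\omega_2(0)r^2 .
\]
So $(W^{(2)})^{-1}=\Pi^{-1}-A$ is bounded in terms of $\nu$ and $\theta$ when $\|A\|<\theta\,\omega_2(0)r^2$.

Now take $A=-\kappa\ell$ in this range. By the remark after (\ref{gauss}) and Cauchy's estimate, $\|W_\kappa^{(2)}[H]-W_\kappa^{(2)}[0]\|\le C\|H\|$ on a fixed ball. Also $W^{(1)}_\kappa[0]=0$. For $\|\phi\|<\epsilon$ with $\epsilon$ small, the map
\[
H\mapsto H-W^{(2)}_\kappa[0]^{-1}\big(W^{(1)}_\kappa[H]-\phi\big)
\]
is therefore a contraction of a smaller fixed ball. Its fixed point is holomorphic in $(\kappa,\phi)$, and insertion into (\ref{def}) gives the claim.
\end{proof}

\subsection{Ising spins and the infinite lattice}

\begin{corollary}\label{ising}
Let $\nu$ be uniform on $\{\pm1\}$. Let $\ell$ be real symmetric, with spectral width $\Delta=\lambda_{\max}-\lambda_{\min}$. Then $Z(-\kappa\ell,0)\ne0$ for complex $\kappa$ with $|\kappa|\Delta<1$, and
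\[
|\Gamma_l[0]|\le N\Delta^l/(2l),\qquad l\ge2 .
\]
No bound $CN(\Delta/\rho)^l$ with $\rho>1$ holds for all such $\ell$, even if $\ell_{xx}=0$ is required.
\end{corollary}

\begin{proof}
Adding a multiple of the identity to $\ell$ multiplies $Z$ by an exponential in $\kappa$, and changes $\Gamma_l[0]$ only for $l=1$. We may therefore assume $\|\ell\|=\Delta/2$ and apply Theorem \ref{T1}(a) with $r=\frac12$.

The matrix $\ell=N^{-1}-P$ has zero diagonal and $\Delta\le1$. Up to such a shift it is the case $a=0$, $b=1$ of (\ref{cw}), where $q_l'(0)=1/(2l)$. Lemma \ref{markov} then excludes $\rho>1$.
\end{proof}

For fixed $\Delta<1$, truncation at order $O(\log(N/\epsilon))$ gives $Z(-\ell,0)$ with relative error $\epsilon$. As in Ref.~\onlinecite{Bar16}, this is a deterministic algorithm with $N^{O(\log(N/\epsilon))}$ arithmetic operations. It needs no assumption on the entries or the row sums.

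\begin{corollary}
Let $\nu$ be even and $\ell_{xy}=\lambda(x-y)$ on $\mathbb Z^D$, where $\lambda$ is even and its symbol is bounded in modulus by $M$. Along growing cubes $\Lambda$, the density $\Gamma_\kappa[0]/N$ converges locally uniformly on $|\kappa|M<r$. The limit is the sum of its hopping expansion.
\end{corollary}

\begin{proof}
Every restriction of $\ell$ has norm at most $M$. If $\lambda$ has finite range, each $\Gamma_l[0]/N$ converges because it is a finite sum over connected graphs. Then (\ref{main}) gives the claim.

In general let $\lambda_n$ be the Fej\'er approximants. They have finite range, their symbols are bounded by $M$, and $\|\lambda-\lambda_n\|_2\to0$. The derivative of $\log Z(A,0)$ in a direction $A'$ is $\frac12\Tr(A'W^{(2)})$. By (\ref{gauss}) and the Cauchy--Schwarz inequality, the densities for $\lambda$ and $\lambda_n$ differ by at most $|\kappa|\,\|\lambda-\lambda_n\|_2/(2r-2|\kappa|M)$, uniformly in $\Lambda$.
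\end{proof}

\section{Extension to nonzero mean field}

We prove Theorem \ref{T2}. Rescale $\chi$ so that $K=1$. The constants in this section are then absolute.

Define $h_x$ by $\omega_1(h_x)=\phi_x$, and put $\nu_x=\nu_{h_x}$, $v_x=\omega_2(h_x)$ and $A=-\kappa\ell$. Substituting $\chi=\phi+\xi$ and $H=h+J-A\phi$ in (\ref{def}) gives
\begin{equation}\label{center}
\Gamma_\kappa[\phi]-\Gamma_0[\phi]=-\log\cZ(J),\qquad
\cZ(J)=\int\prod_xd\nu_x(\xi_x)\,e^{\frac12\xi\cdot A\xi+J\cdot\xi},
\end{equation}
where $J$ solves $\nabla\log\cZ(J)=0$ and vanishes at $\kappa=0$.

For a single site, whose index we suppress, define
\[
I_n(j,b)=\int\xi^ne^{j\xi+b\xi^2/2}d\nu_h,\qquad m_n(j)=\frac{I_n(j,0)}{I_0(j,0)},\qquad U=\frac{I_1}{I_0}.
\]
The asymmetry of $\nu_h$ is measured by $\tau=\sup_{k\ge1}|m_{2k+1}(0)|/(2^kk!\,v)$. The following estimates are proved in Appendix A.

\begin{lemma}\label{site}
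One has $\int e^{\xi^2}d\nu_h\le3$ and $\tau\le1$. If $\nu$ is even, then $\tau\le C(\nu)|\omega_1(h)|$. There are $c_0,C>0$ such that for $|j|,|b|\le c_0$ one has $I_0\ne0$ and, for $k\ge1$,
\begin{align}
&|m_1|\le C|j|,\qquad|m_{2k}|\le C^kk!,\qquad|m_{2k+1}|\le C^kk!\,(\tau+|j|),\label{mom}\\
&|U(j,b)/v-j|\le C\big(|j|^2+|j||b|+\tau|b|\big).\label{U}
\end{align}
\end{lemma}

Fix $2\le p\le\infty$. We will choose a large $C_1$, then a small $\epsilon$, then a small $c$. Assume
\begin{equation}\label{small}
\|J\|_p<\epsilon,\qquad \alpha:=\|A\|_p<\frac{c}{1+\|\tau\|_p}.
\end{equation}

\begin{lemma}\label{field}
Under (\ref{small}), $\cZ(J)\ne0$. Moreover the vector $T(J)_x=J_x-v_x^{-1}\partial_{J_x}\log\cZ(J)$ obeys $\|T(J)\|_p\le\epsilon/8$.
\end{lemma}

\begin{proof}
\emph{The functionals.} With $m_n=m_n(J_x)$ put
\[
\cE_x[\sigma^k]=\frac{m_{2k}}{(2k-1)!!},\qquad
\cE_x[\mu\sigma^k]=\frac{m_{2k+1}}{(2k+1)!!},\qquad
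\cE_x[\mu^i\sigma^k]=0\quad(i\ge2).
\]
This maps the $n$-th Gaussian moment to $m_n$. Take $\Omega_x=\{|\sigma|<R,\ |\mu|<d_x\}$, where
\[
R=C_1(1+\|\tau\|_p),\qquad d_x=C_1\big(|J_x|+\tau_x/R+1/N\big).
\]
Then $\|d\|_p\le3C_1$. By (\ref{mom}), for large $C_1$,
\[
\sum_{(i,k)\ne(0,0)}\big|\cE_x[\mu^i\sigma^k]\big|\,(2/d_x)^i(2/R)^k\le\frac{C}{C_1}\le\frac1{10}.
\]
Cauchy's estimate thus gives $|\cE_x[u]-u(0)|\le\frac1{10}\sup_{\Omega_x/2}|u|$ for holomorphic $u$ on $\Omega_x$.

\emph{The single site condition.} Call $g$ admissible if $R|\partial_\sigma g|+d_x|\partial_\mu g|\le1$. To check (\ref{one}) we may assume $g(0)=0$, so that $|g|\le1$. Then $|\cE_x[e^g]|\ge1-e/10>\frac23$. If $\re u\ge0$ on $\Omega_x$, Carath\'eodory's inequality on complex lines through $0$ gives $|u-u(0)|\le2\re u(0)$ on $\Omega_x/2$. Hence
\[
\big|\cE_x[e^g(u-u(0))]\big|\le\tfrac{2e}{10}\re u(0)\le\tfrac23\re u(0).
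\]
So $\cE_x[e^gu]/\cE_x[e^g]$ has nonnegative real part. A closed convex set in $\mathbb C$ is an intersection of half planes, and (\ref{one}) follows.

\emph{Admissibility of $f$.} For small $c$ we have $\alpha R\le\frac14$. On $\Omega$ this gives $\|B\|_p\le2\alpha$ and $\|B\mu\|_p\le6C_1\alpha$. By (\ref{df}),
\[
R|\partial_{\sigma_x}f|+d_x|\partial_{\mu_x}f|\le R(\alpha+18C_1^2\alpha^2)+18C_1^2\alpha\le1
\]
for small $c$. Lemma \ref{hull} applies. By moment matching $\cZ(J)=\cE[e^f]\prod_xI_0(J_x,0)$, so $\cZ(J)\neq0$.

\emph{The gradient.} Let $f_x$, $\eta_x$ and $b_x$ be the values of $f$, $(B\mu)_x$ and $B_{xx}$ at $\sigma_x=\mu_x=0$. They are functions of the variables of the other sites. Integrating out all Gaussian variables except $\xi_x$ leaves $\exp(f_x+\eta_x\xi_x+\frac12b_x\xi_x^2)$. Moment matching at the site $x$ therefore gives
\[
I_0(J_x,0)\,\cE_x[e^f]=e^{f_x}I_0(J_x+\eta_x,b_x).
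\]
Apply the remaining $\cE_y$, which do not depend on $J_x$, and differentiate in $J_x$. The result is
\begin{equation}\label{cav}
\partial_{J_x}\log\cZ=\big\langle U_x(J_x+\eta_x,b_x)\big\rangle .
\end{equation}

Here $|b_x|\le2\alpha$. The resolvent identity gives $(B\mu)_x=\eta_x+b_x\mu_x+b_x\sigma_x(B\mu)_x$. Thus $|\eta_x|\le2|(B\mu)_x|+2\alpha d_x$, and $\|\eta\|_p\le18C_1\alpha\le\epsilon/16$ for small $c$. In particular the arguments of $U_x$ lie in the range of Lemma \ref{site}. By (\ref{U}), at every point of $\Omega$,
\[
\big\|\big(v_x^{-1}U_x(J_x+\eta_x,b_x)-J_x\big)_x\big\|_p
\le\|\eta\|_p+C\big(\epsilon^2+\alpha\epsilon+\alpha\|\tau\|_p\big)\le\epsilon/8,
\]
if first $\epsilon$ and then $c$ are small enough. Balls are convex, so (\ref{avg}) and (\ref{cav}) give the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\kappa_0=c/(\|\ell\|_p(1+\|\tau\|_p))$ and $|\kappa|<\kappa_0$. The map $T$ is holomorphic in $(\kappa,J)$. By Lemma \ref{field} and Cauchy's estimate it maps the ball $\|J\|_p\le\epsilon/2$ into itself, with Lipschitz constant at most $\frac14$. Its fixed point $J(\kappa)$ is holomorphic, solves $\nabla\log\cZ=0$, and vanishes at $\kappa=0$. By (\ref{center}), $\Gamma_\kappa[\phi]$ is holomorphic for $|\kappa|<\kappa_0$. For real $\kappa$ and $\ell$ the fixed point is real. Since $W_\kappa$ is then strictly convex, it is the stationary point that defines the Legendre transform.

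As $A$ is symmetric, the Riesz--Thorin theorem gives $\|A\|_2\le\alpha$. Hence
\[
|\cZ(J(\kappa))|\le\prod_x\int e^{\alpha\xi^2/2+\epsilon|\xi|}d\nu_x\le4^N .
\]
So $\Gamma_0-\Gamma_\kappa$ vanishes at $\kappa=0$ and has real part at most $N\log4$. Carath\'eodory's inequality gives
\[
|\Gamma_l[\phi]|\le2N\log4\;\kappa_0^{-l}\le3N\kappa_0^{-l}.
\]
Part (a) follows from $\|\tau\|_\infty\le1$, and part (b) from $\|\tau\|_p\le C(\nu)\|\phi\|_p$.
\end{proof}

\section{Conclusions}

The graph expansion of Ref.~\onlinecite{BN}, summed order by order in $\kappa$, converges and represents the effective action. At the symmetric point the spectral norm of the hopping matrix suffices, and the best radius for $\Gamma_\kappa[0]$ in terms of this norm is $r(\nu)$. Sharp momentum cutoffs are included. We do not claim that the radii in Theorems \ref{T1}(c) and \ref{T2} are optimal.

One case is not covered: hopping that is not summable, combined with a mean field that does not decay. Sums over one-line irreducible graphs are bounded in terms of the spectral norm \cite{MS}. For bounded $\phi$ the graph rules therefore give $|\Gamma_l[\phi]|\le C_lN\|\ell\|_2^l$. We conjecture that $C_l$ grows at most exponentially, so that the factor $1+\|\phi\|_p$ in Theorem \ref{T2}(b) can be dropped. Our proof needs that factor to bound $B\mu$ uniformly on $\Omega$.

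\appendix

\section{Single site estimates}

\begin{proof}[Proof of Lemma \ref{site}]
Write $M_n=m_n(0)$. From (\ref{H}) with $K=1$ we get $v+M_4\le2v$. Since $v^2\le M_4$, this gives $v\le1$. It also follows that $M_{2k}\le2v(k-1)!$ for $k\ge1$, and that $\int e^{\xi^2}d\nu_h\le1+2v\le3$. By the Cauchy--Schwarz inequality $|M_{2k+1}|\le2v\,k!$, so $\tau\le1$.

Next, $\partial_hM_n=M_{n+1}-nvM_{n-1}$, so $|\partial_hM_{2k+1}|\le8\,k!$. For even $\nu$ the odd moments vanish at $h=0$, and therefore $\tau\le4|h|/v$. On $|h|\le1$ both $v$ and $\omega_1(h)/h$ are bounded below. On $|h|\ge1$ so is $|\omega_1(h)|$, and $\tau\le1$. Hence $\tau\le C(\nu)|\omega_1(h)|$.

For $|j|,|b|\le\frac12$ we have $e^{|j\xi+b\xi^2/2|}\le2e^{\xi^2/2}$. So $I_n$ is holomorphic there, and $|I_n|\le C^{n+1}\lfloor n/2\rfloor!$. Since $M_1=0$,
\[
|I_1|=\Big|\int\xi\,\big(e^{j\xi+b\xi^2/2}-1\big)d\nu_h\Big|\le C\int\xi^2e^{\xi^2}d\nu_h\le2Cv .
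\]
The Schwarz lemma gives $|I_0-1|\le\frac12$ on a smaller fixed bidisk. It also gives $|I_n(j,0)-M_n|\le C^{n+1}\lfloor n/2\rfloor!\,|j|$. This proves (\ref{mom}).

The function $U/v$ is bounded on that bidisk, and $\partial_jU/v=1$ at the origin. On half the bidisk we thus have $\partial_jU/v=1+O(|j|+|b|)$. Finally
\[
|I_1(0,b)|\le\sum_{k\ge1}\frac{|M_{2k+1}|\,|b|^k}{2^kk!}\le2\tau v|b| .
\]
Integration in $j$ gives (\ref{U}).
\end{proof}

It remains to verify (\ref{H}) in the cases named in Section I. If the support of $\nu$ has finite diameter, take $K$ to be twice the diameter.

Now let $s=s_0+s_1$, with $\inf s_0''>0$ and $s_1$ bounded. Every nonconstant polynomial bounded from below has this form. Let $\mathbb E$ and $\mathbb E_0$ refer to the actions $s-h\chi$ and $s_0-h\chi$. Their densities agree up to a bounded factor, so their variances $v$ and $v_0$ are comparable. All constants here are independent of $h$.

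Put $y=\chi-\mathbb E_0\chi$. The standard bounds for uniformly log-concave measures give $\mathbb E_0y^4\le Cv_0^2$ and $\mathbb E_0e^{cy^2}\le C$. For even convex $\Phi\ge0$, Jensen's inequality gives $\mathbb E\Phi(\xi)\le\mathbb E\Phi(2y)\le C\,\mathbb E_0\Phi(2y)$. Hence $\mathbb E\xi^4\le Cv^2$ and $\mathbb Ee^{c\xi^2/4}\le C$. By the Cauchy--Schwarz inequality, $\mathbb E\,\xi^2e^{c\xi^2/8}\le Cv$. Jensen's inequality for the probability measure $\xi^2d\nu_h/v$ shows that enlarging $K$ reduces the constant to $2$.

\end{document}
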